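\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bo}{{\partial\Omega}}

\title[Spectral controllability of waves]{Spectral controllability of waves without geometric control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study when the eigenfunctions of a bounded domain can be reached exactly by a localized control of the wave equation. Among the planar domains with an analytic boundary of positive curvature, this is possible from every open set if and only if the domain is a disc. In a generic smooth domain $\Omega$ of any dimension, one eigenfunction can be reached in time $T$ only if all billiard rays of length $T+2\diam\Omega$ meet the closed control region.
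\end{abstract}
\maketitle

\section{Introduction}

Suppose that a membrane is driven by a force acting on a small patch, and that we want to leave it vibrating in one pure mode. The model is
\begin{equation}\label{IVP}
\left\{
\begin{array}{rcll}
(\partial_t^2-\Delta)u&=&h&\text{in }(0,T)\times\Omega,\\
u|_{(0,T)\times\bo}&=&0,&\\
(u,\partial_tu)|_{t=0}&=&0.&
\end{array}
\right.
\end{equation}
The domain $\Omega\subset\R^n$, $n\ge2$, is bounded, connected and smooth, $\omega\subset\Omega$ is open and non-empty, and $h\in L^2((0,T)\times\omega)$ is the control. One can also place the control in the Dirichlet data on an open set $\Gamma\subset\bo$. The pairs $(u,\partial_tu)|_{t=T}$ obtained in this way are the states \emph{reachable} in time $T$. A state is \emph{spectral} if both of its components are finite sums of Dirichlet eigenfunctions. We call $\Omega$ \emph{spectrally controllable} from $\omega$ if every spectral state is reachable in some time. By duality, this says that each Fourier coefficient of a free wave $U$ is bounded by $C\|U\|_{L^2((0,T)\times\omega)}$, with $C$ and $T$ depending on the coefficient and with no a priori bound on $U$.

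The two neighboring properties are well understood. All finite energy states are reachable under the geometric control condition of Bardos, Lebeau and Rauch \cite{BLR}, which asks that every ray meet the control region; that condition is close to necessary. The reachable states are dense for every $\omega$ when $T$ is large, by Holmgren's theorem. The cost of such an approximation was found by Lebeau \cite{Le1} in analytic geometries, and by Laurent and L\'eautaud \cite{LL} in smooth ones. Spectral controllability lies between the two. The problem of deciding when it holds comes from the moment method \cite{Ru,AI} and from the attempts to identify the space of controllable data \cite{Ha2}. The positive results without geometric control that we know of separate variables and use a control region adapted to the separation: a strip in a rectangle, an annulus in a disc, or a boundary circle of a surface of revolution, see \cite{La,Ha1,Al}. They leave open which domains are spectrally controllable from all open sets, and they do not cover a disc controlled from a short arc.

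We solve this problem for planar domains with an analytic boundary of positive curvature. Theorem~\ref{thm_disc} shows that the disc is spectrally controllable from every open set and from every boundary arc. Theorem~\ref{thm_rigid} shows that every other such domain contains an open set from which no eigenfunction can be reached at all. Together they give the characterization of the disc in Corollary~\ref{cor}. In Theorem~\ref{thm_gen}, we treat generic smooth domains in all dimensions, and all control regions at once. There, reaching a single eigenfunction already requires geometric control, with a loss of at most $2\diam\Omega$ in the time.

The use of analytic singularities in the study of the reachable space is due to Lebeau \cite{Le1,Le2}, and we claim no priority for the mere fact that spectral controllability can fail. We also rely on Kahane's argument for separated frequencies \cite{Ka}, on the Aubry--Mather theory \cite{Ba}, and on Bialy's rigidity theorem for billiards \cite{Bi}. We do not classify the exceptional domains which are non-convex, non-analytic, or of dimension higher than two.

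\section{Preliminaries}

Write $\Box=\partial_t^2-\Delta$. For a state $f=(f_0,f_1)$, let $U_f$ be the solution of $\Box U=0$ in $\R\times\Omega$ with zero Dirichlet data and with Cauchy data $f$ at $t=0$. We call $f$ \emph{analytic} if $f_0$ and $f_1$ are in the domain of each power of the Dirichlet Laplacian, and for some $N$,
\begin{equation}\label{an}
\|\Delta^kf_i\|_{L^2(\Omega)}\le N^{2k+1}(2k)!,\qquad k\ge0,\quad i=0,1.
\end{equation}
Spectral states are analytic.

Our negative results do not depend on the way the control acts. Given a compact set $K\subset\bar\Omega$, we say that $f$ is \emph{reachable from $K$ in time $T$} if some $u\in L^2_{\rm loc}(\R;L^2(\Omega))$ vanishes for $t<0$, equals $U_f(t-T)$ for $t>T$, and satisfies
\begin{equation}\label{weak}
\iint u\,\Box\phi\,dx\,dt=0\quad\text{for all }\phi\in C_0^\infty(\R\times(\bar\Omega\setminus K))\text{ with }\phi|_{\R\times\bo}=0.
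\end{equation}
This includes interior controls, with $K=\bar\omega$, and boundary ones, with $K=\bar\Gamma$.

\begin{lemma}\label{lem_smooth}
Let a non-zero analytic state be reachable from $K$ in time $T<T'$. Then there is $u\in C^\infty(\R\times(\bar\Omega\setminus K))$ with $\Box u=0$, vanishing on the boundary and for $t\le0$, whose restriction to $(T',\infty)\times(\Omega\setminus K)$ is analytic and vanishes on no open set.
\end{lemma}

\begin{proof}
Convolve the solution in $t$ with a mollifier supported in $(0,T'-T)$. The result is smooth in $t$, and therefore smooth off $K$ by elliptic regularity. For $t>T'$ it equals a free wave $U$ with analytic data, and $U\ne0$ if the mollifier is narrow enough. By \eqref{an}, $U(t+is,x)$ is holomorphic in $t+is$ for small $|s|$. It solves the elliptic equation $(\partial_t^2+2\partial_s^2+\Delta)U=0$, so $U$ is analytic on the connected set $\R\times\Omega$.
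\end{proof}

A \emph{ray} is a unit speed billiard trajectory of finite length with endpoints in $\Omega$, which meets $\bo$ finitely many times and always transversally. If $\gamma$ is a ray, we call $t\mapsto(t,\gamma(t-t_0))$ a \emph{null ray}. We say that $u$ is \emph{regular} at an interior point of a null ray if neither of the covectors $\pm(1,-\dot\gamma)$ at that point is in the analytic wave front set $\WF_A(u)$. Three known facts about solutions of $\Box u=0$ will be used.

\medskip
(\textbf{A}) \emph{The Holmgren--John theorem} \cite[Section~8.6]{Ho}. Let $\Box u=0$ in $I\times X$, with $I$ an open interval and $X\subset\R^n$ open. Let $u=0$ near $[t-l,t+l]\times\{x\}\subset I\times X$. If a path in $X$ of length less than $l$ joins $x$ to $y$, then $u=0$ near $(t,y)$.

(\textbf{B}) \emph{Conormals of the support} \cite[Theorem~8.5.6]{Ho}. If a real $C^2$ function $\phi$, restricted to $\supp u$, has a local minimum at a point where $d\phi\ne0$, then $\pm d\phi\in\WF_A(u)$ at that point.

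(\textbf{C}) \emph{Propagation and reflection} \cite[Section~8.6]{Ho}, \cite{Sc,Sj}. The set $\WF_A(u)$ consists of null covectors. Let $u$ be a smooth solution near a null ray. Near each reflection point, let the boundary be analytic and let $u$ vanish on it. If $u$ is regular at one interior point of the null ray, then it is regular at all of them.

\section{Controllability of the disc}

\begin{thm}\label{thm_disc}
Let $\Omega\subset\R^2$ be a disc. For every non-empty open set $\omega\subset\Omega$, there is $T$ such that all spectral states are reachable in time $T$ with controls in $C_0^\infty((0,T)\times\omega)$. The same is true for boundary controls on any non-empty open arc $\Gamma$.
\end{thm}

We take the unit disc, with polar angle $\theta$. The free waves are sums of the modes $e^{i(m\theta+\lambda t)}J_m(|\lambda||x|)$, where $z=(m,\lambda)$ belongs to
\[
V=\{(m,\lambda)\in\Z\times(\R\setminus0);\ J_m(\lambda)=0\}.
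\]
This set is locally finite, $V=-V$, and $|m|<|\lambda|$ on it. Put $y=(\theta,t)\in\R^2$ and $\hat F(z)=\int e^{-iz\cdot y}F(y)\,dy$.

Call a set $A\subset\R^2$ \emph{$\delta$-removable} if there is $T$ with the following property: for every $z_0\in\R^2$, some $F\in L^1$ supported in $\{|\theta|\le\delta,\ |t|\le T\}$ has $\hat F(z_0)\ne0$ and $\hat F=0$ at all but finitely many points of $A$. In that case $-A$ is $\delta$-removable too. By convolution, the union of a $\delta$-removable set and a $\delta'$-removable one is $(\delta+\delta')$-removable. We will show that $V$ is $\delta$-removable for every $\delta>0$. The difficulty is in finitely many directions in the $z$ plane, which correspond to the inscribed regular polygons that can miss a given arc.

Let $E$ be the ellipse $\theta^2/\delta^2+t^2/T^2\le1$. Fix a radial function $\psi_0\in C_0^\infty(B(0,1))$ with $0\le\psi_0\le1$, equal to $1$ on $B(0,1/2)$, and set
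\[
\psi(y)=\psi_0(\theta/\delta,t/T),\qquad [z]=(\delta^2m^2+T^2\lambda^2)^{1/2}.
\]
Then $\hat\psi(z)=\delta T\,\Psi([z])$, where $\Psi$ is the Fourier transform of the even function $\int\psi_0(\cdot,s)\,ds\in C_0^\infty(-1,1)$. Therefore,
\begin{equation}\label{PW}
|\hat\psi(z)|\le C_N\,\delta T\,(1+|[z]|)^{-N}e^{|\Im[z]|},\qquad z\in\C^2.
\end{equation}
It is important that the exponent is $|\Im[z]|$, which can be much smaller than $[\Im z]$.

\subsection{Separated frequencies}
For an integer $Q\ge2$, let $\mathcal K_Q=\{\cos(\pi p/q);\ 0<p<q\le Q\}$, with $p$ and $q$ integers.

\begin{lemma}\label{lem_sep}
For every $\delta>0$ there is $Q$ such that the set $A=\{z\in V;\ \dist(m/\lambda,\mathcal K_Q)\ge\eps\}$ is $\delta$-removable for every $\eps>0$.
\end{lemma}

\begin{proof}
Fix $Q$ and $\eps$. We claim that for some $b>0$, all but finitely many pairs of distinct points of $A$ with $|m-m'|\le Q$ satisfy $|\lambda-\lambda'|\ge b$. Otherwise, using the symmetry of $V$, we find a sequence of such pairs with $\lambda\to+\infty$, $\lambda'-\lambda\to0$, $m/\lambda\to\kappa\notin\mathcal K_Q$, and with $m'-m=d\in[0,Q]$ fixed.

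Put $Y_i=J_{m+i}/J_{m+1}(\lambda)$; the denominator equals $-J_m'(\lambda)\ne0$. We have $Y_0(\lambda)=0$ and $Y_1(\lambda)=1$. The recurrence $J_{\nu+1}+J_{\nu-1}=(2\nu/\lambda)J_\nu$ gives $Y_i(\lambda)\to\mathsf U_{i-1}(\kappa)$, where $\mathsf U_i$ are the Chebyshev polynomials of the second kind. Also, $Y_d'=(Y_{d-1}-Y_{d+1})/2$ stays bounded at $\lambda$. Bessel's equation has uniformly bounded coefficients on $[\lambda-1,\lambda+1]$, so $Y_d'$ and $Y_d''$ are uniformly bounded there. If $d=0$, the second zero $\lambda'$ contradicts $Y_0'(\lambda)=-1$. If $d\ge1$, then $Y_d(\lambda')=0$ implies $\mathsf U_{d-1}(\kappa)=0$. Then $\kappa\in\mathcal K_Q$, and the claim follows.

The rest is the argument of \cite{Ka}. By \eqref{PW}, there is an absolute constant $Q_0$ with the following property. On any set with $[z-z']\ge Q_0$ for $z\ne z'$, the off-diagonal part of the matrix $\hat\psi(z-z')/\hat\psi(0)$ has norm at most $1/2$ on $\ell^1$. Choose $Q\ge Q_0/\delta$, and then $T\ge Q_0/b$. Deleting finitely many points of $A$ and adding $z_0$, we get a set of this kind. Inverting the matrix, we find $F=\psi\sum c_{z'}e^{iz'\cdot y}$ with $\hat F(z_0)=1$ and $\hat F=0$ on the rest of that set.
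\end{proof}

\subsection{Resonant sectors}
In the remaining directions, $V$ is arranged along almost horizontal analytic curves, and it is too dense on them for arbitrary data to be interpolated. We interpolate only data which vary slowly along the curves. The errors turn out to be of the same kind, which lets us iterate.

\begin{lemma}\label{lem_res}
Let $\kappa=\cos(\pi p/q)$, $0<p<q$, and let $\delta>0$. There is $\eps>0$ such that $A=\{z\in V;\ \lambda>0,\ |m/\lambda-\kappa|\le\eps\}$ is $\delta$-removable.
\end{lemma}

\begin{proof}
\emph{Step 1: the curves.} Set $\Theta_0=\sqrt{\lambda^2-m^2}-m\arccos(m/\lambda)$. Debye's asymptotics
\[
H^{(1,2)}_m(\lambda)=\sqrt{2/\pi}\,(\lambda^2-m^2)^{-1/4}e^{\pm i(\Theta_0-\pi/4)}\big(1+O(|\lambda|^{-1})\big)
\]
hold uniformly in a complex conic neighborhood of $(\kappa,1)$, since each Sommerfeld contour passes through one non-degenerate saddle point there; see \cite[\S\S8.41, 8.6]{Wa}. For large $|z|$ we can thus write $-H^{(1)}_m(\lambda)/H^{(2)}_m(\lambda)=e^{2i\Theta(z)}$, where $\Theta=\Theta_0+O(1)$ is holomorphic and is real for real $z$. On $V$ we have $\Theta\in\pi\Z$. Hence
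\[
S=2q\Theta+2\pi pm
\]
takes values in $2\pi\Z$ on $V$. Since $\nabla\Theta_0(\kappa,1)=(-\pi p/q,\sin(\pi p/q))$, the gradient of $S$ tends to $(0,\ell)$ along the half-line through $(\kappa,1)$, where $\ell=2q\sin(\pi p/q)>0$.

Put $T=\max(8\ell,240\delta)$. We will choose, in this order, a small $a>0$, a small $\eps\in(0,a/4)$, and a large $k_0$. The constants $c,C$ below do not depend on $\eps$ and $k_0$, and in the expression $Ca$ the constant does not depend on $a$.

For $k\ge k_0$, define $r_k\sim2\pi k/\ell$ by $S(\kappa r_k,r_k)=2\pi k$. Let
\[
D_k=\{m\in\C;\ |m-\kappa r_k|<4ar_k\},\qquad P_k=D_k\times\{\lambda\in\C;\ |\lambda-r_k|<4ar_k\}.
\]
On $P_k$,
\begin{equation}\label{dS}
|\partial_mS|+|\partial_\lambda S-\ell|\le Ca.
\end{equation}
So $\{S=2\pi k\}\cap P_k$ is the graph of a holomorphic function $\lambda_k$ on $D_k$, real for real $m$, with $|\lambda_k'|\le Ca$. Set
\[
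V_k=\{(m,\lambda_k(m));\ m\in\Z,\ |m-\kappa r_k|\le2\eps r_k\}.
\]
If $z\in A$ is large and $S(z)=2\pi k$, then $r_k=\lambda(1+O(a\eps))$ by \eqref{dS}, and $z\in V_k$. It is therefore enough to make $\hat F$ vanish on $V_k$ for all $k\ge k_0$.

\emph{Step 2: the norms.} For a function $f$ on $V_k$, let $\|f\|_k$ be the infimum of
\[
\sup_{m\in D_k}|\tilde f(m)|e^{-\delta|\Im m|/8}
\]
over all holomorphic $\tilde f$ on $D_k$ with $\tilde f(m)=f(m,\lambda_k(m))$ on $V_k$. We need two bounds for this norm.

The set $V_k$ projects onto $\nu+1$ consecutive integers, with $\nu\le4\eps r_k$. The moduli of their Lagrange polynomials have sum at most $\sum_ir_k^\nu/(i!(\nu-i)!)=(2r_k)^\nu/\nu!$ on $D_k$. Thus
\begin{equation}\label{Lag}
\max_{V_k}|f|\le\|f\|_k\le e^{\eps'r_k}\max_{V_k}|f|,\qquad\eps'=4\eps\log\frac e{2\eps}.
\end{equation}

Next, let $w\in\R^2$ satisfy $|w_1|\le r_j$ and $|w_2|\le2r_j/3$. For $z\in P_j$, the vector $\zeta=z-w$ has $|\zeta_1|\le3r_j$ and $r_j/4\le|\zeta_2|\le2r_j$. So $[\zeta]$ is holomorphic in $z$, real for real $z$, and
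\[
|[\zeta]|\ge Tr_j/5,\qquad|\partial_m[\zeta]|\le15\delta^2/T\le\delta/16,\qquad|\partial_\lambda[\zeta]|\le10T.
\]
On the graph of $\lambda_j$ we have $|\Im\lambda|\le Ca|\Im m|$. Hence $|\Im[\zeta]|\le\delta|\Im m|/8$ there when $a$ is small. By \eqref{PW}, for all such $w$,
\begin{equation}\label{tail}
\|\hat\psi(\cdot-w)\|_j\le Cr_j^{-10}.
\end{equation}

\emph{Step 3: approximate interpolation on one curve.} Fix $k$, write $r=r_k$, and let $\|f\|_k=1$. Take an extension $\tilde f$ for which the supremum above is at most $2$. On $P_k$, define
\[
g(z)=\tilde f(m)\,\alpha(m)\,\beta(S(z)-2\pi k),
\]
where
\[
\alpha(m)=\frac1{\sqrt{\pi r}}\int_{|s-\kappa r|<ar}e^{-(m-s)^2/r}ds,\qquad\beta(s)=\frac{\sin(s/2)}{s/2}\,e^{-s^2/r}.
\]
Let $R$ be the open real square with center $(\kappa r,r)$ and half-side $2ar$. By \eqref{dS}, $|\Im S|\le Ca|\Im m|+2\ell|\Im\lambda|$. For small $a$, this gives
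\begin{equation}\label{g}
|g(z)|\le2\exp\Big(\frac\delta6|\Im m|+\ell|\Im\lambda|+\frac Cr|\Im z|^2\Big).
\end{equation}
When $\Re z\notin R$, there is an additional factor $e^{-cr}$ on the right. It comes from $\alpha$ if $|\Re m-\kappa r|\ge2ar$. It comes from $\beta$ if $|\Re\lambda-r|\ge2ar$, because then $|\Re S-2\pi k|\ge\ell ar$.

Let $\chi$ be a cutoff at scale $r$, equal to $1$ on $R$ and supported in the concentric square of half-side $3ar$. Define $G$ by $\hat G=\chi g$ on $\R^2$. We claim that
\begin{equation}\label{G}
|G(y)|\le Ce^{-cr},\qquad y\notin\tfrac12E.
\end{equation}
The part of the Fourier integral outside $R$ has this size. For $y\notin\frac12E$, either $|\theta|\ge\delta/4$ or $|t|\ge T/4\ge2\ell$. In the first case, in the integral over $R$, replace the $m$ interval by the other three sides of a rectangle reaching $\Im m=\sigma r\operatorname{sgn}\theta$, with $\sigma>0$ small and fixed. By \eqref{g}, on the horizontal side $|e^{iz\cdot y}g|\le2\exp(-\delta\sigma r/12+C\sigma^2r)$. On the vertical sides we use the additional factor $e^{-cr}$. In the second case we do the same with $\lambda$. This proves \eqref{G}.

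By Cauchy's estimates, each derivative of $\chi g$ is bounded on $\R^2$ uniformly in $r$, so we also have $|G|\le Cr^2(1+|y|)^{-6}$. The geometric mean of this bound and \eqref{G} gives $\|(1-\psi)G\|_{L^1}\le Ce^{-cr}$. Consequently, $F=\psi G$ is supported in $E$, and
\begin{equation}\label{F}
\|F\|_{L^1}\le Cr^2,\qquad\hat F=(2\pi)^{-2}\hat\psi*(\chi g)=\chi g+O(e^{-cr})\quad\text{on }\R^2.
\end{equation}

The function $\chi g$ vanishes on $V_j$ for $j\ne k$, because $\beta(2\pi(j-k))=0$. On $V_k$ it equals $f\alpha=f+O(e^{-cr})$. Now fix $\eps$ so that $\eps'\le c/4$. For $r_j\le2r$, we use \eqref{Lag} and the last expression in \eqref{F}. For $r_j>2r$, we use the convolution in \eqref{F} and \eqref{tail}, which applies to all $w\in\supp\chi$. With $\delta_{jk}$ the Kronecker symbol, we get
\begin{equation}\label{err}
\sum_{j\ge k_0}r_j^2\|\hat F-\delta_{jk}f\|_j\le Cr^3e^{-cr/2}+Cr^2\sum_{r_j>2r}r_j^{-8}\le\frac{r^2}2,
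\end{equation}
provided that $k_0$ is large.

\emph{Step 4: iteration.} Let $X$ be the Banach space of functions on $\bigcup_{k\ge k_0}V_k$ with norm $\sum r_k^2\|f\|_k$. By \eqref{F} and \eqref{err}, for each $f\in X$ there is $F$ supported in $E$ with $\|F\|_{L^1}\le C\|f\|_X$ and $\|\hat F-f\|_X\le\frac12\|f\|_X$. We apply this repeatedly to the errors and add the results. This gives $F$ supported in $E$ with $\hat F=f$ on $\bigcup V_k$ and $\|F\|_{L^1}\le2C\|f\|_X$.

Given $z_0$, take $f=\hat\psi(\cdot-z_0)$. By \eqref{tail}, $\|f\|_X\to0$ as $k_0\to\infty$. For large $k_0$, the Fourier transform of $\psi e^{iz_0\cdot y}-F$ is then non-zero at $z_0$, and it vanishes on $\bigcup_{k\ge k_0}V_k$. Neither $T$ nor $\eps$ depends on $z_0$.
\end{proof}

\subsection{Construction of the control}
\begin{proof}[Proof of Theorem~\ref{thm_disc}]
Given $\delta$, take $Q$ from Lemma~\ref{lem_sep}. Apply Lemma~\ref{lem_res} to each $\kappa\in\mathcal K_Q$, with $\delta/(2\#\mathcal K_Q)$ in place of $\delta$, and let $\eps$ be the least of the apertures obtained. Those sectors, their negatives, and the set in Lemma~\ref{lem_sep} cover $V$. So $V$ is $2\delta$-removable.

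Let $z_0=(m_0,\lambda_0)\in V$. Multiply the corresponding $\hat F$ by a polynomial which is non-zero at $z_0$ and vanishes at the other exceptional points. Multiply it also by the Fourier transform of a narrow mollifier. We get $F\in C_0^\infty(\{|\theta|<3\delta,\ |t|<T/2\})$, with a new $T$ independent of $z_0$, such that $z_0$ is the only point of $V$ where $\hat F\ne0$.

For $(m,\lambda)\in V$ and $e=e^{im\theta}J_m(|\lambda||x|)$, the final state of \eqref{IVP} satisfies
\begin{equation}\label{mom}
(f_1+i\lambda f_0,e)_{L^2}=e^{i\lambda T}\int_0^Te^{-i\lambda t}(h(t),e)_{L^2}\,dt.
\end{equation}
These numbers determine $f$, and $f$ is spectral exactly when all but finitely many of them vanish. For small $\delta$, the set $\omega$ contains a polar rectangle $|\theta-\theta_0|\le3\delta$, $|x|\in I$. Take $h=F(\theta-\theta_0,t-T/2)\mu(|x|)$, where $\mu\in C_0^\infty(I)$ and $\int\mu(s)J_{m_0}(|\lambda_0|s)s\,ds\ne0$. Then \eqref{mom} is non-zero at $z_0$ and only there. Linear combinations of such controls reach all spectral states. For a boundary control, $(h(t),e)_{L^2}$ is replaced by $-\int_\bo h\,\overline{\partial_\nu e}$. We then omit $\mu$ and use $J_{m_0}'(|\lambda_0|)\ne0$.
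\end{proof}

\section{Rigidity}

In this section, $\Omega\subset\R^2$ is convex, with an analytic boundary of positive curvature.

\begin{thm}\label{thm_rigid}
If $\Omega$ is not a disc, there is a closed disc $K\subset\Omega$ of positive radius from which no non-zero analytic state is reachable in any time.
\end{thm}

\begin{coro}\label{cor}
A bounded convex planar domain with an analytic boundary of positive curvature is spectrally controllable from every non-empty open subset if and only if it is a disc.
\end{coro}

The leading edge of a wave emitted from a small set carries an analytic singularity along at least one ray of each smooth family through that set. The control can remove this singularity only if the ray comes back. When $\Omega$ is not a disc, we find families which move toward a periodic orbit instead.

\subsection{The first arrival front}
We touch the support with a test surface and apply (\textbf{B}), as in the support theorems of Boman and Quinto \cite{BQ}.

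\begin{prop}\label{prop_front}
Let $B=B(x_0,R)\Subset\Omega$. Let $\phi\in C^2(B)$ satisfy $|\nabla\phi|=1$ and $|\nabla\phi(x)-\nabla\phi(y)|\le1/2$ in $B$. Assume that each $x\in B$ starts a ray with direction $\nabla\phi(x)$ and length greater than $T+1$, which does not meet $B$ after its first reflection. Then no non-zero analytic state is reachable from $K=\bar B(x_0,R/100)$ in time $T$.
\end{prop}

\begin{proof}
Assume the contrary, and take $u$ from Lemma~\ref{lem_smooth} with $T'=T+1$. Let $x_0=0$, $\phi(0)=0$ and $r=R/100$. The first arrival time
\[
\tau(x)=\min\{t;\ (t,x)\in\supp u\},\qquad x\in\Omega\setminus K,
\]
takes values in $[0,T']$. By (\textbf{A}), $|\tau(x)-\tau(y)|$ is at most the length of any path from $x$ to $y$ in $\Omega\setminus K$. For $r<s<R$, we also have
\begin{equation}\label{dod}
\tau(x)\ge\min_{|y|=s}\big(\tau(y)+|x-y|\big),\qquad|x|\ge s.
\end{equation}
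Indeed, the right-hand side is $1$-Lipschitz. Below its graph, $u$ has zero initial data and vanishes on $\bo$ and on $\{|x|=s\}$. The energy inequality gives $u=0$ there.

Use \eqref{dod} with $s=2r$, and the Lipschitz bound along an arc of that circle followed by a radius. With $t_1=\min_{|y|=2r}\tau(y)-2r$, we get
\[
0\le\tau(x)-t_1-|x|\le7r,\qquad2r\le|x|<R.
\]
Let $y$ minimize $\tau-\phi$ on the circle $|y|=R/2$. The integral curves of $\nabla\phi$ are straight lines, so $\phi=R/2$ at the point $\frac R2\nabla\phi(0)$. Comparison with that point gives $\phi(y)\ge R/2-7r$. On the other hand, integrating from $0$ to $y$, we find $\phi(y)\le y\cdot\nabla\phi(y)+R/4$. Hence $y\cdot\nabla\phi(y)>0$.

By \eqref{dod} with $s=R/2$, the point $y$ minimizes $\tau-\phi$ on the whole annulus $R/2\le|x|<R$. For small $\sigma>0$, the point $y'=y+\sigma\nabla\phi(y)$ is interior to this annulus. It is a minimum point too, since $\phi(y')=\phi(y)+\sigma$ and $\tau(y')\le\tau(y)+\sigma$. Thus $t-\phi(x)$, restricted to $\supp u$, has a local minimum at $(\tau(y'),y')$. By (\textbf{B}), $u$ is not regular on the null ray leaving that point in the direction $\nabla\phi(y')$. This ray moves away from $K$ until its first reflection, misses $K$ afterwards, and reaches the region $t>T'$, where $u$ is analytic. This contradicts (\textbf{C}).
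\end{proof}

\subsection{An isolated periodic orbit}
Rescale so that $\bo$ has length one, and parameterize it by arc length as $x(s)$, $s\in\R$. Billiard orbits are the sequences $(s_i)$ with $0<s_{i+1}-s_i<1$ which are critical for $\sum H(s_i,s_{i+1})$. Here $H(s,s')=-|x(s)-x(s')|$, and $H_{12}<0$, with subscripts denoting derivatives. An orbit is \emph{minimal} if each finite piece of it minimizes the sum with its ends fixed.

We recall the following from \cite[Sections~3--5, 7]{Ba}. Count the degenerate orbits with all steps $0$, or all steps $1$, as minimal. Then the minimal orbits with $s_0\in[0,1]$ form a compact set. Each has a rotation number $\rho\in[0,1]$, depending continuously on the orbit, with $|s_i-s_0-i\rho|\le1$. For an irrational $\rho$, there is at most one minimal orbit with a given $s_0$. For $\rho=p/q\in(0,1)$ in lowest terms, the minimizers of the sum over one period among the sequences with $s_{i+q}=s_i+p$ exist, are minimal orbits, and have $q$ distinct vertices. Any other minimal orbit with this rotation number lies strictly between two neighboring periodic ones. Only the degenerate orbits have $\rho=0$ or $\rho=1$, since no true orbit has finite length \cite{Hal}.

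Minimal orbits have no conjugate points: the Hessian of a piece with fixed ends is positive definite, being a proper principal submatrix of a non-negative irreducible tridiagonal one. Bialy's theorem \cite{Bi} says that a smooth convex table of positive curvature on which no orbit has conjugate points is a disc.

\begin{lemma}\label{lem_orbit}
If $\Omega$ is not a disc, then for some $p/q\in(0,1)$, the closed set $Z$ of initial points $s_0$ of periodic minimizers is not all of $\R$.
\end{lemma}

\begin{proof}
Assume the contrary, and fix $s_0$. By compactness, for each $\rho\in[0,1]$ there is a minimal orbit starting at $s_0$ with rotation number $\rho$. It is unique by the facts above. Its point $s_1$ therefore depends continuously on $\rho$, and it runs from $s_0$ to $s_0+1$. So every orbit is minimal, and $\Omega$ is a disc by Bialy's theorem.
\end{proof}

Shift the parameter so that $0\in\partial Z$, and take the periodic minimizer with $s_0=0$. For $(s,s')$ near $(0,0)$, there is a unique nearby piece of an orbit with $s_0=s$ and $s_q=s'+p$. It depends analytically on $(s,s')$. Let $L(s,s')$ be its action minus the action of the periodic orbit. Such pieces join to a billiard trajectory when
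\begin{equation}\label{EL}
L_2(s^{i-1},s^i)+L_1(s^i,s^{i+1})=0.
\end{equation}
Let $\mathsf H$ be the Hessian of the action in $s_1,\dots,s_{q-1}$. It is positive definite and tridiagonal, with negative entries next to the diagonal, so its inverse has positive entries. Hence
\[
L_{12}=-H_{12}(s_0,s_1)\,(\mathsf H^{-1})_{1,q-1}\,H_{12}(s_{q-1},s_q)<0.
\]
The function $W(s)=L(s,s)$ is analytic and non-negative, and $W(0)=0$. It is not identically zero, since $0\in\partial Z$. Thus $W(s)=cs^{2k}+O(s^{2k+1})$ with $c>0$ and $k\ge1$.

Adding $b(s')-b(s)$ to $L$ changes neither $W$ nor \eqref{EL}. Choose $b$ so that $L_1=L_2$ on the diagonal. Then
\begin{equation}\label{L}
L(s,s')=\tfrac12\big(W(s)+W(s')\big)+\tfrac12A(s,s')(s-s')^2,
\end{equation}
with $A$ analytic and $A_0=A(0,0)=-L_{12}(0,0)>0$. We work in a neighborhood of $(0,0)$ where $A$ and $-L_{12}$ lie in $[A_0/2,2A_0]$, and $0<L_{11},L_{22}\le C_0$.

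\subsection{Fronts which do not return}
When $k=1$, the periodic orbit is hyperbolic. The next lemma is a graph transform which covers the degenerate case as well; compare \cite{Mc}.

\begin{lemma}\label{lem_graph}
There are $\sigma,C>0$ with the following property. For every $N\ge1$, each $s\in[0,\sigma]$ starts a solution $s=s^0\ge s^1\ge\dots\ge s^N\ge0$ of \eqref{EL}, where $s^1$ is a smooth function of $s$, $|ds^1/ds|\le C$, and $s-s^1\ge W'(s^1)/(4A_0)$.
\end{lemma}

\begin{proof}
We take $M$ large and then $\sigma$ small. Starting with $y_0=0$, we construct smooth functions $y_N$ on $[0,\sigma]$ such that
\begin{equation}\label{ind}
0\le y_N(s)\le Ms^k,\qquad0\le y_N'(s)\le C_0.
\end{equation}
Given $y_N$ and $s'\in[0,\sigma]$, solve $-L_2(s,s')=y_N(s')$ for $s$. Since $L_2(s',s')=W'(s')/2$, the difference $d=s-s'$ satisfies
\begin{equation}\label{d}
\frac{y_N(s')+W'(s')/2}{2A_0}\le d\le\frac{2\big(y_N(s')+W'(s')/2\big)}{A_0}\le CM(s')^k.
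\end{equation}
We have $ds/ds'=(L_{22}+y_N')/(-L_{12})$, which is bounded below by a positive constant independent of $N$. Also, $s\ge s'$, with equality at $0$. So $s'$ is a smooth function of $s\in[0,\sigma]$, and we set $y_{N+1}(s)=L_1(s,s')$. Then $y_{N+1}(0)=0$ and
\[
y_{N+1}'=L_{11}-\frac{L_{12}^2}{L_{22}+y_N'}.
\]
By \eqref{L}, the Hessian form of $L$ at $(s,s')$, evaluated at $\xi\in\R^2$, equals
\[
\tfrac12W''(s)\xi_1^2+\tfrac12W''(s')\xi_2^2+A(\xi_1-\xi_2)^2+O\big(d|\xi_1-\xi_2||\xi|+d^2|\xi|^2\big).
\]
This is at least $(c'(s')^{2k-2}-Cd^2)|\xi|^2$ with $c'>0$, which is non-negative for small $\sigma$ by \eqref{d}. Hence $0\le y_{N+1}'\le C_0$. When $k=1$, this proves \eqref{ind} with $M=C_0$.

Let $k\ge2$. For small $\sigma$ we have $s\le2s'$ and
\[
y_{N+1}(s)-y_N(s')=L_1+L_2=\tfrac12\big(W'(s)+W'(s')\big)+O(d^2)\le C_1(s')^{2k-1},
\]
with $C_1$ independent of $M$. If $y_N(s')\le M(s')^k/2$, then $y_{N+1}(s)\le Ms^k$ as soon as $M\ge2C_1$. Otherwise $d\ge M(s')^k/(4A_0)$, and
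\[
Ms^k-M(s')^k\ge M(s')^{k-1}d\ge\frac{M^2}{4A_0}(s')^{2k-1}\ge C_1(s')^{2k-1}
\]
for large $M$. This completes the induction.

Starting from $s$, apply in turn the maps $s\mapsto s'$ associated with $y_{N-1},\dots,y_0$. The resulting sequence solves \eqref{EL}, and the last inequality in the lemma follows from \eqref{d}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_rigid}]
Lemma~\ref{lem_graph} gives billiard trajectories $\gamma_{N,s}$ with $Nq$ chords, starting at $x(s)$. Their lengths tend to infinity with $N$, uniformly in $s$. We may take $\sigma$ so small that their vertices other than the points $x(s^i)$ are outside the arc $x([0,\sigma])$.

By the last inequality in the lemma, there is $\eps>0$, independent of $N$, such that $s^1\le\sigma/2-2\eps$ whenever $|s-\sigma/2|<\eps$. For these $s$, all vertices except the initial one are outside the arc $|s-\sigma/2|<2\eps$. By strict convexity, all chords except the first one miss a fixed neighborhood $\mathcal N$ of $x(\sigma/2)$ in $\R^2$.

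Let $v_N(s)$ be the unit direction of the first chord. It is smooth in $s$ and uniformly transversal to $\bo$, and $|v_N'|\le C$. On a square $|s-\sigma/2|<\eps_1$, $|t|<\eps_1$, the differential of the map $(s,t)\mapsto x(s)+tv_N(s)$ is within $C\eps_1$ of its value at the center, which is uniformly invertible. So for a small $\eps_1<\eps$ independent of $N$, this map is a diffeomorphism onto a set containing a fixed disc centered at $x(\sigma/2)$. Fix a disc $B\Subset\Omega\cap\mathcal N$ inside that one.

On $B$, the directions $v_N$ form a smooth unit vector field with straight integral curves. In the plane, such a field has zero curl, so it equals $\nabla\phi_N$ for some $\phi_N$. Its oscillation is at most $1/2$ if $\eps_1$ is small. For any $T$, Proposition~\ref{prop_front} now applies with this $B$ and with $\phi=\phi_N$ for large $N$.
\end{proof}

\section{Generic domains}

We return to $n\ge2$. Let $M$ be the closure of a bounded connected smooth domain in $\R^n$. The smooth embeddings $\Phi:M\to\R^n$ form a Baire space $\mathcal E$ in the $C^\infty$ topology. Let $\Omega_\Phi$ be the interior of $\Phi(M)$.

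\begin{thm}\label{thm_gen}
For all $\Phi$ in a residual subset of $\mathcal E$, the domain $\Omega=\Omega_\Phi$ has the following property. For every compact $K\subset\bar\Omega$ and every $T>0$, if some non-zero analytic state is reachable from $K$ in time $T$, then every ray of length $T+2\diam\Omega$ meets $K$.
\end{thm}

\textbf{Remark:} If $\bo$ has no contact of infinite order with its tangent lines, our rays are dense among the generalized ones. The conclusion then gives the geometric control condition for each neighborhood of $K$. By \cite{BLR}, all finite energy states are reachable from that neighborhood in any time greater than $T+2\diam\Omega$.

\begin{example}\rm
A domain with positive principal curvatures has arbitrarily long rays in each neighborhood of its boundary. In a generic domain of this kind, no eigenfunction is reachable in any time from any $\omega\Subset\Omega$, however large $\omega$ is. In particular, Theorem~\ref{thm_disc} is destroyed by arbitrarily small smooth perturbations of the disc.
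\end{example}

\subsection{Scattering by a dent}
A small dent in an analytic boundary scatters in all directions. If one of those directions is not controlled, the scattered wave is analytic in time there, and so it can never be switched on. The dent then prevents the whole wave from being switched on nearby.

\begin{prop}\label{prop_dent}
Let $\Omega_0$ have an analytic boundary, let $K\subset\bar\Omega_0$ be compact, and let $T<T'$ and $\eps>0$. Let $\gamma_j:[-\eps,T'+\eps]\to\bar\Omega_0\setminus K$, $1\le j\le J$, be rays with reflection points $x_j=\gamma_j(s_j)$. Assume that
\begin{itemize}
\item[(i)] the points $x_j$ are distinct, and $\gamma_j$ meets $\{x_1,\dots,x_J\}$ only at time $s_j$;
\item[(ii)] $s_1<\eps$, $s_J>T'-\eps$, and $|s_{j+1}-s_j|<\eps$;
\item[(iii)] $x_j$ and $x_{j+1}$ are the ends of a path in $\Omega_0\setminus K$ of length less than $\eps$.
\end{itemize}
Then the following holds for small $r$. Let the smooth domain $\Omega\subset\Omega_0$ be obtained by a $C^1$-small perturbation of the boundary, compactly supported in the balls $B_j=B(x_j,r)$, such that each $G_j=B_j\cap(\Omega_0\setminus\bar\Omega)$ is non-empty. Then no non-zero analytic state of $\Omega$ is reachable from $K$ in time $T$.
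\end{prop}

\begin{proof}
\emph{Step 1: the parameters.} Choose $\eta>0$ so small that the balls $B(x_j,400\eta)$ are disjoint and miss $K$, that $s_j\pm100\eta\in(-\eps,T'+\eps)$, and that (ii) and (iii) hold with $\eps-220\eta$ in place of $\eps$. Put $y_j=\gamma_j(s_j+\eta)$. After a dilation by $1/\eta$ about $x_j$, the domain tends to a half-space as $\eta\to0$, while $y_j$ stays at a fixed positive height. We may therefore assume that
\begin{itemize}
\item[(a)] each billiard trajectory in $\Omega_0$ of length $100\eta$ ending at $y_j$ meets the boundary at most once, and transversally;
\item[(b)] any two points of $\Omega_0\cap B(x_j,2\eta)$ are joined in $\Omega_0$ by a path shorter than $5\eta$, and the same is true with $\Omega$ in place of $\Omega_0$.
\end{itemize}
As $r\to0$, the trajectories in (a) which meet $\bar B_j$ converge to a piece of $\gamma_j$. Parameterize such a trajectory so that it reaches $y_j$ at time $s_j+\eta$. By (i), for small $r\ll\eta$,
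\begin{itemize}
\item[(c)] it extends to a ray of $\Omega_0$ on $[-\eps,T'+\eps]$ which misses $K$, and which meets $\bigcup_i\bar B_i$ only at times in $(s_j-\eta,s_j+\eta)$.
\end{itemize}
We also take $r$ so small that the paths in (iii) miss all $\bar B_i$, except within distance $\eta/2$ of their ends.

Assume that the conclusion fails, and take $u$ from Lemma~\ref{lem_smooth}. Let $I_j=\{t;\ |t-s_j|\le\eps-200\eta\}$, and let $\mathcal Z_j(t)$ be the statement
\[
u=0\quad\text{on }[t-3\eta,t+3\eta]\times(\Omega\cap B(x_j,\eta)).
\]
We will prove that if $t_0\in I_j$, then $\mathcal Z_j(t_0)$ implies $\mathcal Z_j(t)$ for $|t-t_0|\le\eta$. Outside $[0,T']$, the proof uses only the analyticity of $u$. Replacing $u(t)$ by $u(T'-t)$ and reversing the rays, for which we arrange (a) and (c) as well, we see that it is enough to consider $t\ge t_0$.

\emph{Step 2: the scattered wave vanishes.} Extend $u$ by zero to the sets $G_i$. Let $F$ be equal to $\Box u$ on $\{t>t_0\}\times(\Omega_0\cap B(x_j,\eta))$, and to zero elsewhere. By $\mathcal Z_j(t_0)$, we have $F\in C^\infty(\R;H^{-1}(\Omega_0))$, with spatial support in $\bar B_j$. Let $v\in C^\infty(\R;H_0^1(\Omega_0))$ solve $\Box v=F$ with $v=0$ for $t\le t_0$. Then $w=u-v$ solves $\Box w=0$ in
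\[
(t_0-3\eta,\infty)\times(\Omega_0\cap B(x_j,400\eta))
\]
and vanishes on $\partial\Omega_0$. By elliptic regularity, $w$ is smooth up to the boundary there, and so is $v$ away from $\bar B_j$.

We claim that $v$ is analytic near $(t,y_j)$ for $t_0\le t<t_0+100\eta$. Follow a null ray through this point backwards, into the region before $t_0$, where $v=0$. If it misses $\bar B_j$, then $v$ is regular on it by (a) and (\textbf{C}). Otherwise, extend it as in (c). Since $|t-s_j-\eta|<\eps$, the extended null ray starts before time $0$ and ends after time $T'$. It meets the balls $\bar B_i$ only between the times $t-2\eta$ and $t$.

Applying (\textbf{C}) from both ends, we find that $u$ is regular on this null ray at both of these times. The function $v$ is regular at time $t-2\eta$, because the earlier part of the null ray misses $\bar B_j$. So $w$ is regular at time $t-2\eta$, and then at time $t$, by (\textbf{C}) in $\Omega_0$. Hence $v=u-w$ is regular at $(t,y_j)$. This proves the claim.

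Since $v=0$ for $t<t_0$, analytic continuation shows that $v=0$ near $(-\infty,t_0+100\eta)\times\{y_j\}$. We have $\Box v=0$ in $\R\times\Omega$. By (\textbf{A}) and (b),
\begin{equation}\label{v0}
v=0\quad\text{on }(-\infty,t_0+95\eta)\times(\Omega\cap B(x_j,2\eta)).
\end{equation}

\emph{Step 3: the total wave vanishes.} We use a time domain form of Schiffer's argument from inverse obstacle scattering, see \cite{LP}. Let $t_0-3\eta<t<t_0+95\eta$. By \eqref{v0}, $w=u=0$ on $\bo\cap B(x_j,2\eta)$. Also, $w=0$ on $\partial\Omega_0$. Thus $w$ and $\partial_tw$ are smooth on $\bar G_j$ and vanish on $\partial G_j$. They belong to $H_0^1(G_j)$, and the energy of $w$ in $G_j$ is conserved. It is zero at $t=t_0$, so $w=0$ in $G_j$ throughout this time interval. By (\textbf{A}) and (b),
\[
w=0\quad\text{on }(t_0+2\eta,t_0+90\eta)\times(\Omega_0\cap B(x_j,2\eta)).
\]
Together with \eqref{v0} and $\mathcal Z_j(t_0)$, this gives $\mathcal Z_j(t)$ for $t_0\le t\le t_0+\eta$.

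\emph{Step 4: passing from one dent to the next.} We have shown that if $\mathcal Z_j$ holds at one point of $I_j$, then it holds on all of $I_j$. By (ii), $I_1$ contains a time less than $-3\eta$, at which $\mathcal Z_1$ holds. If $\mathcal Z_j$ holds on $I_j$, then (iii), (b) and (\textbf{A}) give $\mathcal Z_{j+1}(s_j)$, and $s_j\in I_{j+1}$. By induction, $\mathcal Z_J$ holds on $I_J$, which contains times greater than $T'$. This contradicts Lemma~\ref{lem_smooth}.
\end{proof}

\subsection{The category argument}
\begin{proof}[Proof of Theorem~\ref{thm_gen}]
Replacing $M$ by a diffeomorphic domain, we may assume that $\partial M$ is analytic. The polynomial embeddings are then dense in $\mathcal E$, and they give domains with analytic boundaries.

Fix a compact $K\subset M$, a time $T$ and an integer $N$. Let $\mathcal U(K,T)$ be the open set of all $\Phi$ such that some ray of length greater than $T+2\diam\Omega_\Phi$ misses $\Phi(K)$. Let $\mathcal C(K,T,N)$ be the set of all $\Phi$ such that some $f$ with $\|f\|_{L^2\times L^2}=1$, satisfying \eqref{an}, is reachable from $\Phi(K)$ in time $T$ with $\|u\|_{L^2((0,T)\times\Omega_\Phi)}\le N$.

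The set $\mathcal C(K,T,N)$ is closed. To see this, let $\Phi_i\to\Phi$, and pull everything back to $M$. By \eqref{an} and elliptic estimates, a subsequence of the states converges in $C^\infty(M)$. The limit has norm one and satisfies \eqref{an} and the boundary conditions. The free waves converge by the energy estimate. A further subsequence of the solutions converges weakly in $L^2((0,T)\times M)$, and \eqref{weak} passes to the limit.

We show next that each $\Phi\in\mathcal U(K,T)$ is a limit of embeddings outside $\mathcal C(K,T,N)$. Parameterize the given ray on $[-\eps,T'+\eps]$, with $T'>T$ and $\eps>\diam\Omega_\Phi$. Let $s_1<\dots<s_J$ be its reflection times, and let $\gamma_1,\dots,\gamma_J$ be copies of it. Each chord is shorter than $\eps$, so (ii) and (iii) hold. They persist under small perturbations, as does the fact that the rays miss $\Phi(K)$.

To get (i), we make all $J^2$ reflection points of these rays distinct. List them ray by ray, in the order of time, and let $z$ be the first one which repeats an earlier point. If $z$ is the first reflection of its ray, turn the initial direction of that ray slightly. If not, let $z'$ be the preceding reflection point. Tilt the boundary slightly at $z'$, keeping $z'$ fixed, in a neighborhood containing no other earlier point. In both cases the earlier points stay where they are, and $z$ moves off them. After finitely many steps, all points are distinct. This remains true when we approximate the embedding by a polynomial one.

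Finally, compose the embedding with $x\mapsto x+\sigma\sum_j\chi_j(x)\nu_j$. Here $\nu_j$ is the inner normal at $x_j$, $0\le\chi_j\in C_0^\infty(B_j)$, and $\chi_j(x_j)=1$. This does not move the image of $K$. For all small $\sigma>0$, the result is outside $\mathcal C(K,T,N)$ by Proposition~\ref{prop_dent}.

Thus $\mathcal U(K,T)\cap\mathcal C(K,T,N)$ is nowhere dense. Remove these sets from $\mathcal E$ for all $N$, all rational $T$, and all $K$ whose complement is a finite union of members of a fixed countable base of $M$. The remaining set is residual. Let $\Phi$ belong to it, and suppose that a ray of length $T+2\diam\Omega_\Phi$ misses a compact set $K'\subset\bar\Omega_\Phi$. Extend the ray slightly. It then misses $\Phi(K)$ for some $K$ in our countable family with $\Phi(K)\supset K'$, and $\Phi\in\mathcal U(K,T_1)$ for some rational $T_1>T$. A non-zero analytic state reachable from $K'$ in time $T$ would evolve freely into one reachable from $\Phi(K)$ in time $T_1$. Then $\Phi\in\mathcal C(K,T_1,N)$ for some $N$, which we have excluded.
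\end{proof}

\begin{thebibliography}{BLR92}

\bibitem[AI95]{AI} S.~A. Avdonin and S.~A. Ivanov, \emph{Families of exponentials}, Cambridge University Press, 1995.

\bibitem[All98]{Al} B.~Allibert, \emph{Contr\^ole analytique de l'\'equation des ondes et de l'\'equation de Schr\"odinger sur des surfaces de r\'evolution}, Comm. Partial Differential Equations \textbf{23} (1998), 1493--1556.

\bibitem[Ban88]{Ba} V.~Bangert, \emph{Mather sets for twist maps and geodesics on tori}, Dynamics Reported \textbf{1} (1988), 1--56.

\bibitem[Bia93]{Bi} M.~Bialy, \emph{Convex billiards and a theorem by E.~Hopf}, Math. Z. \textbf{214} (1993), 147--154.

\bibitem[BLR92]{BLR} C.~Bardos, G.~Lebeau, and J.~Rauch, \emph{Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary}, SIAM J. Control Optim. \textbf{30} (1992), 1024--1065.

\bibitem[BQ87]{BQ} J.~Boman and E.~T. Quinto, \emph{Support theorems for real-analytic Radon transforms}, Duke Math. J. \textbf{55} (1987), 943--948.

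\bibitem[Hal77]{Hal} B.~Halpern, \emph{Strange billiard tables}, Trans. Amer. Math. Soc. \textbf{232} (1977), 297--305.

\bibitem[Har90]{Ha1} A.~Haraux, \emph{A generalized internal control for the wave equation in a rectangle}, J. Math. Anal. Appl. \textbf{153} (1990), 190--216.

\bibitem[Har91]{Ha2} A.~Haraux, \emph{On a completion problem in the theory of distributed control of wave equations}, Coll\`ege de France Seminar, Vol.~X, Pitman Res. Notes Math. Ser. \textbf{220}, 1991, 241--271.

\bibitem[H\"or90]{Ho} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, second ed., Springer, 1990.

\bibitem[Kah62]{Ka} J.-P. Kahane, \emph{Pseudo-p\'eriodicit\'e et s\'eries de Fourier lacunaires}, Ann. Sci. \'Ecole Norm. Sup. \textbf{79} (1962), 93--150.

\bibitem[Lag83]{La} J.~Lagnese, \emph{Control of wave processes with distributed controls supported on a subregion}, SIAM J. Control Optim. \textbf{21} (1983), 68--85.

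\bibitem[Leb92a]{Le1} G.~Lebeau, \emph{Contr\^ole analytique I: estimations a priori}, Duke Math. J. \textbf{68} (1992), 1--30.

\bibitem[Leb92b]{Le2} G.~Lebeau, \emph{Control for hyperbolic equations}, Journ\'ees \'Equations aux d\'eriv\'ees partielles (1992), 1--24.

\bibitem[LL19]{LL} C.~Laurent and M.~L\'eautaud, \emph{Quantitative unique continuation for operators with partially analytic coefficients. Application to approximate control for waves}, J. Eur. Math. Soc. \textbf{21} (2019), 957--1069.

\bibitem[LP67]{LP} P.~D. Lax and R.~S. Phillips, \emph{Scattering theory}, Academic Press, 1967.

\bibitem[McG73]{Mc} R.~McGehee, \emph{A stable manifold theorem for degenerate fixed points with applications to celestial mechanics}, J. Differential Equations \textbf{14} (1973), 70--88.

\bibitem[Rus78]{Ru} D.~L. Russell, \emph{Controllability and stabilizability theory for linear partial differential equations: recent progress and open questions}, SIAM Rev. \textbf{20} (1978), 639--739.

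\bibitem[Sch77]{Sc} P.~Schapira, \emph{Propagation at the boundary and reflection of analytic singularities of solutions of linear partial differential equations I}, Publ. Res. Inst. Math. Sci. \textbf{12} Suppl. (1977), 441--453.

\bibitem[Sj\"o80]{Sj} J.~Sj\"ostrand, \emph{Propagation of analytic singularities for second order Dirichlet problems}, Comm. Partial Differential Equations \textbf{5} (1980), 41--94.

\bibitem[Wat44]{Wa} G.~N. Watson, \emph{A treatise on the theory of Bessel functions}, second ed., Cambridge University Press, 1944.

\end{thebibliography}
\end{document}
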